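\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\loc}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
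\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rough super-Brownian motion in dimension $d\le3$]{A sharp invariance principle for the rough super-Brownian motion in dimension $d\le 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a branching random walk in a static i.i.d.\ environment on $\ZZ^d$, $d\le3$, converges to the super-Brownian motion in a white noise potential. For a centered environment $\Phi$ of unit variance there is no further condition in dimension $1$. In dimension $2$ the necessary and sufficient condition is $(t\log t)^2\,\PP(\Phi>t)\to0$, and in dimension $3$ it is $t^6\,\PP(\Phi>t)\to0$. In dimension $3$ the result includes the construction of the limit, which we show to have compact support. The proof rests on an induction on scales for the lattice Anderson Hamiltonian, driven by concentration of measure.
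\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A branching random walk in random environment (BRWRE) consists of independent walkers on $\ZZ^d$ which split at rate $V(x)_+$ and die at rate $V(x)_-$ while they sit at $x$. The potential $V$ is i.i.d.\ and constant in time. Given $V$, the expected number of particles solves the parabolic Anderson model (PAM). Rescale diffusively, and tune $V$ so that it approximates a white noise $\xi$. The generator of the PAM then formally becomes the Anderson Hamiltonian $\mH=\Delta+\xi-\infty$, which is subcritical precisely for $d\le3$. For the different behavior in $d=4$ see \cite{GR26,DS26}.

Perkowski and Rosati \cite{PR21} proved that for $d\le2$, and for environments with moments of all orders, the BRWRE started with $n^{d/2}$ particles converges to a superprocess with log-Laplace equation
\[
\partial_tu=\mH u-\nu u^2 ,
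\]
the \emph{rough super-Brownian motion} (rSBM). Later work, also in $d\le 2$, treats the killed process \cite{Ros20}, branching with infinite variance \cite{Jin23} and the compact support property \cite{JP23}. In \cite{JP23} it is remarked that the method should extend to $d=3$.

For the linear equation, Chouk, Gairing and Perkowski \cite{CGP17} suggested that a continuum limit exists for all $d\le3$ once the potential has more than $2d/(4-d)$ moments. They proved convergence on the two-dimensional torus with more than six moments, and the whole plane is covered in \cite{MP19}. In $d=3$ the continuum objects were constructed in \cite{HL18,Lab19,GUZ20}, and Erhard and Hairer \cite{EH24} obtained a lattice limit on the torus for a time-dependent environment given by the exclusion process. We know of no convergence result for a static i.i.d.\ potential in $d=3$, and of no construction of the rSBM on $\RR^3$.

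In this work we cover all subcritical dimensions and find the exact hypothesis. Let the single-site variable $\Phi$ be centered with unit variance. We prove that the BRWRE converges to the rSBM, for some choice of renormalization constants, if and only if
\[
\begin{cases}
\text{(no condition)} & d=1,\\
(t\log t)^2\,\PP(\Phi>t)\to0 & d=2,\\
t^6\,\PP(\Phi>t)\to0 & d=3,
\end{cases}
\qquad\text{as }t\to\infty .
\]
The condition says that, in a bounded region, no single site is high enough to bind a particle. The lower tail of $\Phi$ plays no role. On the way we prove that under the same condition the lattice Anderson Hamiltonian converges to the continuum one. This confirms, at the level of operators, the prediction of \cite{CGP17}.

With so few moments the usual stochastic estimates for singular SPDEs are not available, and we use neither regularity structures nor paracontrolled distributions. We follow instead the function $h=m(E-\Delta-\xi^n)^{-1}1$ as the spectral parameter $E$ decreases. As long as $h\approx1$, conjugation by $h$ yields Green function bounds. These bounds make $h$ a Lipschitz function of the environment, and concentration of measure then gives $h\approx1$ on the next scale. The renormalization constant is never computed. The limit is identified by its behavior under translations and Cameron--Martin shifts.

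Several ingredients have a history. The function $h$ is the landscape function of Filoche and Mayboroda \cite{FM12}, and conjugating by it is a relative of the exponential transform of \cite{HL15}. Replacing diagrams by concentration and stationarity is the idea of \cite{LOTT24,HS24}, and a uniqueness theorem for models in this spirit is in \cite{Tem23}. Our proof of universality combines polynomial chaos expansions as in \cite{CSZ17} with a compactness criterion as in \cite{DMN92}. The necessity proof uses a revealment inequality of the kind found in \cite{OS07,SS10}.

\section*{Structure of the Work}

Section~\ref{sec:model} contains the model and the results. In Section~\ref{sec:ham} we prove the a priori bounds for the lattice Hamiltonian on a torus and identify its limit. In Section~\ref{sec:rsbm} we show that the particles stay in a bounded region, and deduce the convergence of the BRWRE. The necessity of the tail condition is proved in Section~\ref{sec:nec}. The concentration inequality is in Appendix~\ref{app}.

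\section{Notations}

Throughout, $d\in\{1,2,3\}$, $\ZZ^d_n=n^{-1}\ZZ^d$, $|x|$ is the maximum norm and $D_L=(-L,L)^d$. Cubes are open and parallel to the axes. We put
\[
N=\lfloor n^{d/2}\rfloor,\qquad g_n=1,\ \log n,\ n\quad\text{for }d=1,2,3\text{ respectively}.
\]
For an even integer $M\ge4$, $\TT$ is the torus $[-M/2,M/2)^d$ and $\TT_n=\TT\cap\ZZ^d_n$. The space of finite measures with the weak topology is denoted by $\mM$.

On the lattice, $f^{+i}(x)=f(x+e_i/n)$, $\nabla_if=n(f^{+i}-f)$ and $\Delta f(x)=n^2\sum_{y\sim x}(f(y)-f(x))$. Inner products, norms, kernels and convolutions refer to $n^{-d}$ times the counting measure, and $\|\cdot\|$ is the $L^2$ norm. Lattice functions are identified with step functions. Resolvents of lattice operators are extended by zero to the orthogonal complement of the step functions. We shall use the local norms
\[
\loc{f}_r=\max_x\Big(\operatorname*{avg}_{|y-x|\le r}|f(y)|^2\Big)^{1/2}.
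\]

If $A=-\Delta+V$ is positive definite, then $A^{-1}$ has a nonnegative kernel, which decreases when $V$ increases. For any $V$, $h$ and $v$ one has the ground state identity
\begin{equation}\label{eq:gs}
\langle hv,A(hv)\rangle=\sum_i\langle hh^{+i},(\nabla_iv)^2\rangle+\langle Ah,hv^2\rangle .
\end{equation}
On $\TT_n$ the diagonal of $(m-\Delta)^{-1}$ is $\lesssim g_n$ for $m\ge1$. It is $\gtrsim g_n$ if $d\ge2$ and $m\lesssim n^{3/2}$. For a small $c=c(d)>0$ and $\frac12\le m\le n^2$ let
\[
\Gamma_m(x)=\sum_{k\in2^{\ZZ},\ m/2\le k\le4n^2}k^{d/2-1}e^{-c\sqrt k|x|}.
\]
Estimating term by term, and using $d<4$, we find
\begin{equation}\label{eq:Gamma}
\|\Gamma_m\|_1\lesssim m^{-1},\quad\|\Gamma_m\|\lesssim m^{d/4-1},\quad\Gamma_m(0)\lesssim g_n,\quad m\,\Gamma_m*|f|\lesssim\loc{f}_{m^{-1/2}} .
\end{equation}
Implicit constants never depend on $n$. In Sections~\ref{sec:reg}, \ref{sec:ind} and \ref{sec:exit} they do not depend on $M$ either, provided that $n$ is large enough in terms of $M$. The symbol $o(1)$ refers to $n\to\infty$ with $M$ fixed.

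\section{The Model}\label{sec:model}

\begin{assumption}[Random environment]\label{ass}
We have $\xi^n(x)=n^{d/2}\Phi_x$, $x\in\ZZ^d_n$, where the $\Phi_x$ are independent copies of a variable $\Phi$ with $\EE\Phi=0$ and $\EE\Phi^2=1$. We set $\nu=\EE\Phi_+$.
\end{assumption}

The tail condition of the introduction is equivalent to
\begin{equation}\tag{T}\label{T}
\lim_{n\to\infty}n^d\,\PP\big(\Phi>\delta n^{d/2}/g_n\big)=0\qquad\text{for all }\delta>0 .
\end{equation}
It always holds in $d=1$. In $d=2$ it holds if $\EE[\Phi_+^2\log^2(1+\Phi_+)]<\infty$, and in $d=3$ if $\EE\Phi_+^6<\infty$.

\begin{definition}[BRWRE]
Let $c_n\in\RR$. Given $\xi^n$, start $N$ particles at the origin. Independently of the others, a particle at $x$ jumps to each neighbor at rate $n^2$, produces a new particle at $x$ at rate $(\xi^n(x)-c_n)_+$, and dies at rate $(\xi^n(x)-c_n)_-$. The measure $\mu^n_t$ gives mass $1/N$ to each particle alive at time $t$.
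\end{definition}

The process is defined up to a possible explosion time. Convergence of $\mu^n$ is understood to include that explosion before any fixed time has vanishing probability.

We turn to the limit. Let $\xi$ be a white noise on $\RR^d$, let $\rho\ge0$ be an even mollifier supported in the unit ball, and let $\xi_r=\rho_r*\xi$ with $\rho_r=r^{-d}\rho(\cdot/r)$. We use the following result of Labb\'e \cite[Theorem~1]{Lab19}. There are constants $C_r$ such that on every cube $D$ with Dirichlet conditions, and on every torus, the eigenvalues and eigenspaces of $\Delta+\xi_r-C_r$ converge in probability, as $r\to0$, to those of a self-adjoint operator with compact resolvent. In particular the resolvents converge in norm. We call the limits $\mH_D$ and $\mH_\TT$.

By construction $\mH_D(\xi+\eta)=\mH_D(\xi)+\eta$ a.s.\ for smooth $\eta$. Hence the top eigenvalue of $\mH_{D_1}$ is the sum of a multiple of the Gaussian variable $\xi(1_{D_1})$ and an independent variable, and it has a unique median. We fix the free additive constant in $C_r$ by requiring this median to be $0$.

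We shall see in Section~\ref{sec:uniq} that $\mH_D$ is conjugate, through a continuous function bounded above and away from zero, to a uniformly elliptic operator in divergence form plus a bounded potential. So for bounded $\varphi\ge0$ the equation
\[
\partial_tu=\mH_Du-\nu u^2,\qquad u(0)=\varphi,
\]
has a unique bounded mild solution $U^D_t\varphi$, and the comparison principle holds. By the De Giorgi--Nash theorem $U^D_t\varphi$ is continuous in $D$ for $t>0$. It increases with $D$.

\begin{definition}[rSBM]\label{def:rsbm}
A process $\mu\in C([0,\infty);\mM(\RR^d))$ with $\mu_0=\delta_0$ is a \emph{rough super-Brownian motion} in the environment $\xi$ if the following holds. For $0<t_1<\dots<t_k$ and for bounded, uniformly continuous $\varphi_1,\dots,\varphi_k$ with positive infimum,
\begin{gather*}
\EE\big[e^{-\sum_i\mu_{t_i}(\varphi_i)}\,\big|\,\xi\big]=e^{-u(0)},\qquad u=\lim_{L\to\infty}u^{D_L},\\
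u^D=U^D_{t_1}\Big(\varphi_1+U^D_{t_2-t_1}\big(\varphi_2+\dots+U^D_{t_k-t_{k-1}}\varphi_k\big)\Big).
\end{gather*}
\end{definition}

This determines the law of $(\xi,\mu)$. For $d\le2$ it is the log-Laplace description of \cite{PR21} with $\kappa=2\nu$, approximated by killed processes as in \cite{Ros20}, up to the choice of the finite part of the renormalization constant.

Let $\Lambda_n$ be the top Dirichlet eigenvalue of $\Delta+\xi^n$ in $D_1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\le3$ and let Assumption~\ref{ass} hold. Then the rSBM $\mu$ exists, and the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Condition \eqref{T} holds.
\item For some constants $c_n$, the pair $(\xi^n,\mu^n)$ converges in law to $(\xi,\mu)$ in the space $\mathcal S'(\RR^d)\times\DD([0,\infty);\mM(\RR^d))$.
\end{enumerate}
In that case one can take for $c_n$ a median of $\Lambda_n$, and $c_n=O(g_n)$. Moreover the law of $\mu^n$ given $\xi^n$ converges in distribution, jointly with $\xi^n$, to the law of $\mu$ given $\xi$.
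\end{theorem}

The implication (i)$\Rightarrow$(ii) is proved in Section~\ref{sec:fdd} and the converse in Section~\ref{sec:nec}. The main input is the convergence of the operators, which is proved in Section~\ref{sec:uniq}.

\begin{theorem}\label{thm:ham}
Assume \eqref{T} and let $c_n$ be a median of $\Lambda_n$. For every cube $D$, the resolvent at $\mathrm i=\sqrt{-1}$ of the Dirichlet operator $\Delta+\xi^n-c_n$ in $D$ converges in law, in operator norm, to $(\mathrm i-\mH_D)^{-1}$. The convergence holds jointly for all $D$ and jointly with $\xi^n\to\xi$. The same is true on every torus.
\end{theorem}

The last result extends \cite{JP23} to $d=3$. Its proof is at the end of Section~\ref{sec:fdd}.

\begin{theorem}\label{thm:supp}
For $d\le3$ and $T>0$, the set $\bigcup_{t\le T}\operatorname{supp}\mu_t$ is almost surely bounded.
\end{theorem}

\begin{remark}
The constants $c_n$ are defined implicitly, and we do not derive an asymptotic expansion for them. We only consider the critical particle number $n^{d/2}$. The other results of \cite{PR21}, such as the law of large numbers and persistence, are not discussed here.
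\end{remark}

\section{Discrete and Continuous Anderson Hamiltonian}\label{sec:ham}

\subsection{Regular operators}\label{sec:reg}

This subsection is deterministic. We fix a small $\ve>0$ that depends only on $d$.

\begin{definition}
Let $A=-\Delta+V$ be positive definite on $\TT_n$ and let $m\ge1$. Put $h=mA^{-1}1$ and $\mE(u)=\langle u,Au\rangle$. The pair $(A,m)$ is \emph{regular at scale} $\ell\ge1/n$ if $m\ell^2\le\ve$ and
\begin{enumerate}[label=(R\arabic*)]
\item $h\le5/4$, and $(A+s)^{-1}1\le10/(m+s)$ for all $s\ge0$;
\item $\loc{h-1}_\ell\le\ve$;
\item $\|\nabla w\|^2\le(1+\ve)\mE(w)+\ve\ell^{-2}\|w\|^2$ for all $w$.
\end{enumerate}
\end{definition}

We do not ask for a pointwise lower bound on $h$, because $h$ nearly vanishes at sites where $\xi^n$ is very negative. By \eqref{eq:gs},
\begin{equation}\label{eq:form}
\mE(hv)=\sum_i\langle hh^{+i},(\nabla_iv)^2\rangle+m\langle h,v^2\rangle,\qquad\text{so that}\quad A\ge\tfrac45m .
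\end{equation}
Write $\overline f(x)$ for the average of $f$ over $\{|y-x|\le\ell\}$. To $u=hv$ we associate
\[
\tilde v=\overline{hu}\big/\overline{h^2},\qquad J_i=h\nabla_iu-u\nabla_ih=hh^{+i}\nabla_iv .
\]
Then $\tilde v^2\lesssim\overline{u^2}$, $\|\tilde v\|_1\lesssim\|u\|_1$ and $\|J\|^2\lesssim\mE(u)$. With the backward divergence,
\begin{equation}\label{eq:flux}
-\dv J=hAu-mu .
\end{equation}

\begin{lemma}\label{lem:avg}
If $(A,m)$ is regular at scale $\ell$, then for all $u$ and $0<r\le1$:
\begin{align}
\ell^{-1}\|u-h\tilde v\|+\|\nabla\tilde v\|&\lesssim\mE(u)^{1/2},\label{eq:avg1}\\
\big\|(\overline{h^2})^{+i}\nabla_i\tilde v-\overline{J_i}\big\|_1&\lesssim\ell\|\nabla h\|\,\mE(u)^{1/2},\label{eq:avg2}\\
\|u\|&\lesssim r\,\mE(u)^{1/2}+r^{-d/2}\|u\|_1 .\label{eq:nash}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\chi$ be a smooth cut-off at scale $\ell$ around any point. We apply (R3) to $\chi h$ and expand both sides by \eqref{eq:gs}. Note that
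\[
\langle-\Delta h,\chi^2h\rangle=\tfrac12\sum_i\langle\chi^2+(\chi^{+i})^2,(\nabla_ih)^2\rangle-\tfrac12\langle h^2-1,\Delta\chi^2\rangle .
\]
Hence the sum on the right is bounded by a multiple of
\[
|\langle h^2-1,\Delta\chi^2\rangle|+\ve\|\nabla\chi\|^2+(m+\ve\ell^{-2})\|\chi\|^2\lesssim\ve\ell^{d-2}.
\]
This gives $\ell\loc{\nabla h}_\ell\lesssim\sqrt\ve$.

\emph{Step 2.} For any constant $q$,
\[
\nabla_i(hu-qh^2)=J_i+\nabla_ih\,\big((u-qh)+(u-qh)^{+i}\big).
\]
Average this around $x$, with $q=\tilde v(x)$. The left side becomes $(\overline{h^2})^{+i}\nabla_i\tilde v(x)$, so that
\begin{equation}\label{eq:avg3}
\big|(\overline{h^2})^{+i}\nabla_i\tilde v-\overline{J_i}\big|\lesssim\big(\overline{|\nabla h|^2}\big)^{1/2}f,\qquad f(x)^2=\operatorname*{avg}_{|y-x|\le\ell+1/n}|u(y)-\tilde v(x)h(y)|^2 .
\end{equation}
With $w=u-h\tilde v$ we have $\|f\|\lesssim\|w\|+\ell\|\nabla\tilde v\|$. By Step 1,
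\begin{equation}\label{eq:avg4}
\|\nabla\tilde v\|\lesssim\mE(u)^{1/2}+\sqrt\ve\,\big(\ell^{-1}\|w\|+\|\nabla\tilde v\|\big).
\end{equation}

\emph{Step 3.} We have $\|w\|\lesssim\|\overline w\|+\ell\|\nabla w\|$ and $\overline w=\overline{hw}+\overline{(1-h)w}$. The last term has norm $\lesssim\ve\|w\|$ by (R2). The value $\overline{hw}(x)$ is the average of $h(y)^2(\tilde v(x)-\tilde v(y))$ over $y$, so $\|\overline{hw}\|\lesssim\ell\|\nabla\tilde v\|$. By \eqref{eq:form}, $\mE(w)\lesssim\mE(u)+\|\nabla\tilde v\|^2$. So (R3) yields
\[
\|w\|\lesssim\ell\,\mE(u)^{1/2}+\ell\|\nabla\tilde v\|+\sqrt\ve\|w\| .
\]
For small $\ve$, this and \eqref{eq:avg4} give \eqref{eq:avg1}. Then \eqref{eq:avg2} follows from \eqref{eq:avg3}.

For $r\ge\ell$, \eqref{eq:nash} follows from \eqref{eq:avg1} and the usual Nash inequality $\|f\|\lesssim r\|\nabla f\|+r^{-d/2}\|f\|_1$, applied to $\tilde v$. For $r<\ell$ we apply that inequality to $u$ and use (R3).
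\end{proof}

\begin{lemma}\label{lem:green}
Let $(A,m)$ be regular and $k\ge m/2$. Then $A+k-m$ is positive definite, and its inverse $R_k$ satisfies
\[
\|R_k(x,\cdot)\|\lesssim k^{d/4-1},\qquad R_k(x,y)\lesssim\Gamma_k(x-y)\quad\text{if }k\le n^2 .
\]
Moreover $\|e^{-tA}\|_{L^2\to L^\infty}\lesssim t^{-d/4}$.
\end{lemma}

\begin{proof}
By \eqref{eq:form}, $A+k-m\ge\frac35k$ and $A+k-m\ge\frac38A$. Also $R_k1\lesssim1/k$. For $k\ge m$ this is (R1), and for $k<m$ it follows from $(A+k-m)h\ge\frac38m$.

Fix $x$ and let $p_k(y)=\exp(2c(\sqrt k\wedge n)|y-x|)$. If $|\nabla\phi|\le\theta\le n$, then
\[
\langle e^\phi w,Ae^{-\phi}w\rangle\ge\langle w,Aw\rangle-C\theta^2\|w\|^2 .
\]
So for small $c$ the operator $R_k$ has norm $\lesssim1/k$ on $L^2$ with either of the weights $p_k$ and $p_k^2$ (the Combes--Thomas estimate). Let $B_k=k^{1-d/4}\|p_kR_k(x,\cdot)\|$. For $k\ge n^2/4$ we get at once $B_k\lesssim k^{-d/4}n^{d/2}\lesssim1$.

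For $k<n^2/4$ write $R_k(x,\cdot)=f+w$, with $f=R_{4k}(x,\cdot)$ and $w=3kR_kf$. Since $p_{4k}=p_k^2$, we have
\[
\|p_k^2w\|\lesssim B_{4k}k^{d/4-1},\qquad\mE(w)\lesssim k\|f\|^2,\qquad\|w\|_1\lesssim1/k .
\]
By \eqref{eq:nash} with $r=\vt k^{-1/2}$ we obtain $\|w\|\lesssim(\vt B_{4k}+\vt^{-d/2})k^{d/4-1}$. Since $\|p_kw\|^2\le\|w\|\,\|p_k^2w\|$,
\[
B_k\le4^{d/4-1}B_{4k}+C\big(\vt B_{4k}^2+\vt^{-d/2}B_{4k}\big)^{1/2}.
\]
For small $\vt$ this gives $B_k\le0.9B_{4k}+C$, so $B_k$ is bounded.

By the Cauchy--Schwarz inequality, the kernel of $R_k-R_{4k}=3kR_kR_{4k}$ is then at most $Ck^{d/2-1}e^{-2c\sqrt k|x-y|}$ for $k\le n^2$. For $k\in[n^2,4n^2)$ the bound on $B_k$ gives $R_k(x,y)\lesssim n^{d-2}e^{-2cn|x-y|}$. Summing, $R_k\lesssim\Gamma_k$. For the last claim write $e^{-tA}=R_{m+1/t}(A+1/t)e^{-tA}$.
\end{proof}

\subsection{Induction on scales}\label{sec:ind}

Let $a(z)$, $z\in\TT_n$, be i.i.d., and set
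\[
A(E)=E-\Delta-n^da,\qquad\tau=\frac a{1+g_na_-}.
\]
The variable $\tau$ is the effective strength of a site. It saturates when $a$ is very negative.

\begin{proposition}\label{prop:ind}
Let $K,C_0\ge1$. Assume $|\tau|\le b$ and $\EE\tau^2\le C_0n^{-d}$. Let $E_0,m_0,\alpha$ and $\ell\ge1/n$ be deterministic, with
\[
m_0\ell^2\le\ve,\qquad b\sum_{1\le2^k\le m_0}2^{k(d/2-1)}\le\alpha .
\]
Let $\Omega_0$ be a translation invariant event with $\PP(\Omega_0)\ge3/4$, on which $A(E_0)$ is positive definite and, with $h_0=m_0A(E_0)^{-1}1$:
\begin{enumerate}[label=(H\arabic*)]
\item $h_0\le1+\alpha$, $\loc{h_0-1}_\ell\le\alpha$, and $(A(E_0)+s)^{-1}1\le3/(m_0+s)$ for $s\ge0$;
\item (R3) holds for the operator $A(E_0-2m_0)$;
\item $A(E_0)^{-1}(x,z)\le C_0\Gamma_{m_0}(x-z)/(1+g_na_-(z))$.
\end{enumerate}
Suppose that $\alpha$ is small in terms of $K,C_0$, and that $m_0\ge\lambda_0:=CM^{d/K}$ with $C=C(K,C_0)$ large. Then there are deterministic $E_j,m_j$ with $m_{j+1}/m_j\in[0.49,0.51]$, defined as long as $m_j\ge\lambda_0$, and decreasing translation invariant events $\Omega_j$ with
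\[
\PP(\Omega_0\setminus\Omega_j)\lesssim M^dm_j^{-K},\qquad\PP(\Omega_j)\ge\tfrac58,
\]
such that on $\Omega_j$ the pair $(A(E_j),m_j)$ is regular at scale $\ell$, and $h_j=m_jA(E_j)^{-1}1$ satisfies
\[
\|h_j-h_0\|_\infty\lesssim\alpha+m_j^{-1/8}.
\]
Moreover $|(E_j-m_j)-(E_0-m_0)|\lesssim m_0(\alpha+m_0^{-1/8})$.
\end{proposition}

\begin{proof}
Let $\alpha_0=\alpha$ and $\alpha_{j+1}=bm_j^{d/2-1}+m_j^{-1/8}$. Then $\sum_{i\le j}\alpha_i\lesssim\alpha+m_j^{-1/8}$ is small. We show by induction that on $\Omega_j$ the pair is regular and
\begin{equation}\label{eq:ih}
\loc{h_j-1}_{m_j^{-1/2}}\lesssim\alpha_j,\qquad\|h_j-h_{j-1}\|_\infty\lesssim\alpha_{j-1}+\alpha_j ,
\end{equation}
with constants independent of $j$. For $j=0$, where the second bound is void, this follows from (H1) and (H2).

\emph{Step 1: lowering the spectral parameter.} Put $E_{j+1}=E_j-m_j/2$, $R=A(E_{j+1})^{-1}$ and $h'=\frac12m_jR1$. On $\Omega_j$, Lemma~\ref{lem:green} gives $R\lesssim\Gamma_{m_j/2}$. Applying $A(E_{j+1})$ to both sides one checks that $h'=h_j+\frac12m_jR(h_j-1)$. By \eqref{eq:Gamma},
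\begin{equation}\label{eq:step}
\|h'-h_j\|_\infty\lesssim\alpha_j .
\end{equation}

\emph{Step 2: Lipschitz dependence.} By (H3) and $R=A(E_0)^{-1}+(E_0-E_{j+1})RA(E_0)^{-1}$,
\[
R(x,z)\lesssim\frac{\gamma(x-z)}{1+g_na_-(z)},\qquad\gamma=\Gamma_{m_0}+m_0\Gamma_{m_j/2}*\Gamma_{m_0}.
\]
Here $\|\gamma\|_1\lesssim1/m_j$ and $\|\gamma\|\lesssim m_j^{d/4-1}$. In particular $h'\lesssim1/(1+g_na_-)$. For two environments $a,\hat a\in\Omega_j$, the resolvent identity gives
\begin{equation}\label{eq:lip}
|h'(x)-\hat h'(x)|=\Big|\sum_zR(x,z)(a-\hat a)(z)\hat h'(z)\Big|\lesssim\sum_z\gamma(x-z)|\tau(z)-\hat\tau(z)| .
\end{equation}
We used that $|a-\hat a|\le(1+g_na_-)(1+g_n\hat a_-)|\tau-\hat\tau|$.

\emph{Step 3: concentration.} By Lemma~\ref{lem:conc} there is a deterministic $q$ such that
\[
\Omega_{j+1}=\Omega_j\cap\big\{\loc{h'-q}_{m_j^{-1/2}}\le C\alpha_{j+1}\big\}
\]
satisfies $\PP(\Omega_j\setminus\Omega_{j+1})\lesssim M^dm_j^{-K}$. By the choice of $\lambda_0$ this event has probability at least $5/8$. In particular it is not empty, so \eqref{eq:step} and \eqref{eq:ih} give $|q-1|\lesssim\alpha_j+\alpha_{j+1}$. We set $m_{j+1}=m_j/(2q)$. Then $h_{j+1}=h'/q$, and \eqref{eq:ih} holds for $j+1$.

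\emph{Step 4: regularity.} Summing the second bound in \eqref{eq:ih} gives the estimate for $h_{j+1}-h_0$. It implies $h_{j+1}\le5/4$ and (R2). Property (R3) follows from (H2), as $E_{j+1}\ge E_0-2m_0$. For the second half of (R1), let $E\ge E_{j+1}$. If $E\in[E_{i+1},E_i]$, then
\[
A(E)^{-1}1\le\frac5{4m_{i+1}},\qquad m_{j+1}+E-E_{j+1}\le2m_i\le5m_{i+1}.
\]
If $E\ge E_0$ we use (H1) and $m_{j+1}+E_0-E_{j+1}\le2m_0$.

Finally, $E_j-m_j$ changes in one step by $m_j/2-m_{j+1}=O(m_j(\alpha_j+\alpha_{j+1}))$. Summing gives the last claim.
\end{proof}

From now until Section~\ref{sec:nec} we assume \eqref{T}, and $c_n$ is a median of $\Lambda_n$. Choose $\delta_n\to0$ so slowly that $\theta_n=\delta_n/g_n$ satisfies
\[
\theta_nn^{d/2}\to\infty,\qquad n^d\PP(\Phi>\theta_nn^{d/2})\to0,\qquad\EE\big[\Phi^2;|\Phi|>\theta_nn^{d/2}\big]\le\delta_n .
\]
Let $a^\circ$ be $n^{-d}\xi^n$ truncated to $[-\theta_n,\theta_n]$. Let $a=\min(n^{-d}\xi^n,\theta_n)$ if $d\ge2$, and $a=a^\circ$ if $d=1$. The field $\kappa=a^\circ-a\ge0$ describes the \emph{traps}. The last condition on $\delta_n$ gives
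\begin{equation}\label{eq:means}
n^d|\EE a^\circ|+n^d\EE\kappa\lesssim g_n .
\end{equation}
With probability tending to $1$ we have $\xi^n=n^da$ on $\TT_n$. We therefore work with
\[
H_n=\Delta+n^da-c_n\quad\text{on }\TT_n .
\]
Finally, let $m_*=n^{3/2}$ if $d=3$ and $m_*=(\log n)^2$ if $d\le2$, so that $g_n\le m_*^{2/3}$.

\begin{proposition}\label{prop:apriori}
Fix $K$ and $M$, and let $n$ be large. Then $c_n=O(g_n)$, and the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is $\ell\simeq m_*^{-1/2}$ with the following property. For $\lambda_0\le\lambda\le m_*$ there are deterministic $m_\lambda\in[\lambda,3\lambda]$ and $|e_\lambda|\lesssim\lambda$, and events $\Omega_\lambda$ increasing in $\lambda$, with $\PP(\Omega_\lambda^c)\lesssim M^d\lambda^{-K}$. On $\Omega_\lambda$ the pair $(e_\lambda-H_n,m_\lambda)$ is regular at scale $\ell$. For fixed $\lambda$, the function $h_\lambda=m_\lambda(e_\lambda-H_n)^{-1}1$ satisfies there
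\[
\loc{h_\lambda-1}_\ell\lesssim\lambda^{-1/8}+o(1),\qquad\ell\|\nabla h_\lambda\|=o(1).
\]
\item For a large constant $C_1$, let $\lambda_*$ be the least $\lambda\in\{1,2,4,\dots\}$ such that $C_1\lambda-H_n$ is positive definite and its inverse $Q$ satisfies
\[
\|Q(z,\cdot)\|\le C_1\lambda^{d/4-1},\qquad Q(z,z)\le C_1g_n\qquad\text{for all }z .
\]
Then $\PP(\lambda_*>\lambda)\lesssim M^d\lambda^{-K}$ for all $\lambda\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:ind} first without the traps and then with them. The exponent $K$ is increased when needed.

\emph{Step 1: no traps.} Fix $\sigma\ne0$ and consider the field $\sigma a^\circ$. Its potential $\zeta=n^d\sigma a^\circ$ satisfies $|\zeta|\lesssim\delta_nn^2$, and $g_n|\sigma a^\circ|\le1$. Take $\ell=1/n$ and $E_0=m_0=\ve n^2/4$, and let $\Omega_0$ be the whole space. Then (H1) and (H2) hold with $\alpha\simeq\delta_n$, and (H3) follows from Lemma~\ref{lem:green}. The condition on $b\simeq\theta_n$ holds because $\sum_{1\le2^k\le n^2}2^{k(d/2-1)}\simeq g_n$. So Proposition~\ref{prop:ind} applies, and $\|h_j-1\|_\infty\lesssim\delta_n+m_j^{-1/8}$ on $\Omega_j$.

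Testing the equation for $h=h_j$ with $h$ gives, on $\Omega_j$,
\[
E_j\|h\|^2=m_j\langle1,h\rangle+\langle\zeta,h^2\rangle-\|\nabla h\|^2\lesssim M^d(m_j+|\EE\zeta|)+\|\zeta-\EE\zeta\|_{H^{-1}}^2 .
\]
The last term has mean $\lesssim M^dg_n$. As $E_j$ is deterministic and $\PP(\Omega_j)\ge5/8$, \eqref{eq:means} yields
\begin{equation}\label{eq:Ej}
E_j\lesssim m_j+g_n .
\end{equation}
Take $\sigma=\pm2/\ve$ and $m_j\simeq m_*^{2/3}$. Positivity of the two operators shows that, outside an event of probability $\lesssim M^dm_*^{-K}$,
\begin{equation}\label{eq:formbound}
|\langle n^da^\circ,w^2\rangle|\le\tfrac\ve2\|\nabla w\|^2+Cm_*^{2/3}\|w\|^2\qquad\text{for all }w .
\end{equation}

\emph{Step 2: adding the traps.} Now let $(E_0,m_0)$ be a pair from Step 1, for $\sigma=1$, with $m_0\in[m_*,3m_*]$. Write $A^\circ=E_0-\Delta-n^da^\circ$ and $h^\circ=m_0(A^\circ)^{-1}1$. We work on the event where $(A^\circ,m_0)$ is regular, $\|h^\circ-1\|_\infty=o(1)$ and \eqref{eq:formbound} holds. By \eqref{eq:Ej}, and by testing $A^\circ$ with constants, $|E_0|\lesssim m_*$. We check the hypotheses for the field $a$, for which $A(E_0)=A^\circ+n^d\kappa$.

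By \eqref{eq:formbound} and $\kappa\ge0$, (H2) holds if $\ell^2$ is a small multiple of $1/m_*$. If $d\ge2$, then \eqref{eq:formbound} also gives $A^\circ\lesssim m_*-\Delta$ as forms, so $(A^\circ)^{-1}(z,z)\gtrsim g_n$. Remove all traps except the one at $z$. The formula for rank one perturbations gives
\[
A(E_0)^{-1}(x,z)\le\frac{(A^\circ)^{-1}(x,z)}{1+\kappa(z)(A^\circ)^{-1}(z,z)}\lesssim\frac{\Gamma_{m_0}(x-z)}{1+g_n\kappa(z)} .
\]
This is (H3), since $g_n\theta_n\le1$. In $d=1$ there are no traps and the bound is immediate.

As for (H1), we have $h_0\le h^\circ$. Since $(A^\circ+s)h^\circ\ge(m_0+s)/2$, we also have $(A(E_0)+s)^{-1}1\le3/(m_0+s)$. Moreover
\[
0\le h^\circ-h_0=(A^\circ)^{-1}(n^d\kappa h_0)\lesssim Y,\qquad Y(x)=\sum_z\Gamma_{m_0}(x-z)\frac{\kappa(z)}{1+g_n\kappa(z)} .
\]
By \eqref{eq:means}, $\EE Y\lesssim g_n/m_*\to0$. Lemma~\ref{lem:conc} shows that $\loc Y_\ell=o(1)$ outside an event of probability $\lesssim M^dm_*^{-K}$. Finally we can take $b=1/g_n$ if $d\ge2$ and $b=\delta_n$ if $d=1$, so that $b\sum_{2^k\le m_0}2^{k(d/2-1)}\to0$. Thus Proposition~\ref{prop:ind} applies with $\alpha=o(1)$.

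\emph{Step 3: conclusion.} Given $\lambda$, take the last $j$ of Step 2 with $m_j\ge\lambda$. Put $m_\lambda=m_j$, $e_\lambda=E_j-c_n$ and $\Omega_\lambda=\Omega_j$. Testing with $h_j\chi$, for a fixed cut-off $\chi$ in $D_1$, shows that $E_j-Cm_j\le\Lambda_n\le E_j$ with probability greater than $1/2$. Hence $|e_\lambda|\lesssim\lambda$.

In the same way, $a\le a^\circ$ and \eqref{eq:Ej} give $c_n\lesssim g_n$. Testing with $\chi$ gives $c_n\ge-C$. By \eqref{eq:formbound},
\[
\|\nabla h_\lambda\|^2\lesssim M^d(\lambda+m_*^{2/3})=o(\ell^{-2}).
\]
This proves (a).

For $\lambda\le m_*$, (b) follows from (a) and Lemma~\ref{lem:green}. For $m_*\le\lambda\le\ve n^2/4$ we use $a\le a^\circ$, Step 1 and \eqref{eq:Ej}. At $\lambda\simeq n^2$ the bounds hold for every environment.
\end{proof}

For later use we record what Step 2 says about its starting point. With $e_0=E_0-c_n$, on $\Omega_\lambda$ and for fixed $\lambda$,
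\begin{equation}\label{eq:top}
e_0=m_0(1+o(1)),\quad\|h^\circ-1\|_\infty+\loc{h^\circ-h_0}_\ell=o(1),\quad\|h_\lambda-h_0\|_\infty\lesssim\lambda^{-1/8}+o(1).
\end{equation}
The first relation follows from the last claim of Proposition~\ref{prop:ind}.

\subsection{Limit points}

For a measurable $h$ on $\TT$ with $\|h-1\|_\infty\le1/2$, and for $m>0$, let $\mA(h,m)$ be the self-adjoint operator with the form
\[
hv\mapsto\int_\TT h^2|\nabla v|^2+mhv^2,\qquad v\in H^1(\TT).
\]
For a cube $D$ with closure in $(-M/2,M/2)^d$, let $\mA_D(h,m)$ be defined in the same way with $v\in H^1_0(D)$. Consider the following property of a random self-adjoint operator $H$ on $L^2(\TT)$.

\begin{enumerate}
\item[(P)] For all large dyadic $\lambda$ there are deterministic $e\in\RR$ and $m\in[\lambda,3\lambda]$ such that, with probability at least $1-C/\lambda$, we have $e-H=\mA(h,m)$ for some $h$ with $\|h-1\|_\infty\le C\lambda^{-1/8}$.
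\end{enumerate}

\begin{lemma}\label{lem:compact}
Every subsequence has a further subsequence along which $(\xi^n,(\mathrm i-H_n)^{-1})$ converges in law to $(\xi,(\mathrm i-H)^{-1})$, where $H$ satisfies (P). Jointly with this, $h_\lambda\to h$ in $L^2$ on $\Omega_\lambda$, and the Dirichlet restrictions of $H_n$ converge to $e-\mA_D(h,m)$. Resolvents converge in operator norm.
\end{lemma}

\begin{proof}
Let $\mE$ be the form of $e_\lambda-H_n$. On $\Omega_\lambda$, \eqref{eq:avg1} and $\tilde v^2\lesssim\overline{u^2}$ give
\[
\|u-\tilde v\|\lesssim\ell\,\mE(u)^{1/2}+(\lambda^{-1/8}+o(1))\|u\|,\qquad\|\nabla\tilde v\|\lesssim\mE(u)^{1/2}.
\]
Since $\lambda$ is arbitrary, Rellich's theorem shows that $(\mathrm i-H_n)^{-1}$ is tight in the space of compact operators, and that each $h_\lambda1_{\Omega_\lambda}$ is tight in $L^2$. By a diagonal argument and Skorohod's theorem we may assume that these objects converge almost surely, together with $\xi^n$, $1_{\Omega_\lambda}$, $e_\lambda$ and $m_\lambda$, for all large dyadic $\lambda$.

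Fix $\lambda$ and work on the limit of $\Omega_\lambda$. Since $\ell\to0$, the limit $h$ of $h_\lambda$ satisfies $|h-1|\lesssim\lambda^{-1/8}$. Let $f_n\rightharpoonup f$ in $L^2$, and let $u_n$ solve $(e_\lambda-H_n)u_n=f_n$, on the torus or in $D$ with zero boundary values. Then $\mE(u_n)$ is bounded. Along a subsequence $\tilde v_n\to v$ in $L^2$ and $\nabla\tilde v_n\rightharpoonup\nabla v$, with $v\in H^1_0(D)$ in the Dirichlet case. By \eqref{eq:avg1}, $u_n\to hv$.

By \eqref{eq:avg2} and $\ell\|\nabla h_\lambda\|\to0$, the fluxes $J$ converge weakly to $h^2\nabla v$. So \eqref{eq:flux} becomes $-\dv(h^2\nabla v)+mhv=hf$. This says that $hv=\mA(h,m)^{-1}f$, or $hv=\mA_D(h,m)^{-1}f$. Since weakly convergent data give strongly convergent solutions, the inverses converge in norm.
\end{proof}

\begin{lemma}\label{lem:meas}
Each limit $H$ in Lemma~\ref{lem:compact} is a measurable function of $\xi$. It is covariant under translations, and $H(\xi+\eta)=H(\xi)+\eta$ a.s.\ for every trigonometric polynomial $\eta$.
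\end{lemma}

\begin{proof}
Let $R_n=(\mathrm i-H_n)^{-1}$ and $R=(\mathrm i-H)^{-1}$. For bounded real $\varphi,\psi$ put
\[
F_n=\langle\varphi,R_n\psi\rangle,\qquad\gamma_n=(R_n\varphi)(R_n\psi).
\]

\emph{Step 1: the influence of one site.} A superscript $z$ means that $a(z)$ is replaced by $0$. Let $\lambda_z=\lambda_*^z$, which is independent of $a(z)$. The variable $\lambda_*$ is increasing in $a$, and $\PP(a(z)\ge0)$ is bounded below. So by Proposition~\ref{prop:apriori}(b), with $K$ large, $\lambda_z$ has as many bounded moments as we need.

Let $Q^z=(C_1\lambda_z-H^z_n)^{-1}$. Since $\theta_nQ^z(z,z)\le1/2$, the rank one formula shows that $Q=(C_1\lambda_z-H_n)^{-1}$ exists and satisfies $Q(z,\cdot)\le2Q^z(z,\cdot)$, whatever the value of $a(z)$. We insert $R_n=Q+(C_1\lambda_z-\mathrm i)QR_n$, twice for the diagonal, and obtain
\[
|R_n\varphi(z)|+|R_n^z\varphi(z)|\lesssim\lambda_z^{d/4},\qquad|R_n^z(z,z)|\lesssim g_n+\lambda_z^{d/2}.
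\]
The resolvent identity gives
\[
F_n-F_n^z=a(z)R_n^z\varphi(z)R_n\psi(z),\qquad R_n\psi(z)-R_n^z\psi(z)=a(z)R_n^z(z,z)R_n\psi(z).
\]
Hence $F_n=F_n^z+a(z)\gamma_n^z(z)+r_z$, where
\[
|r_z|\lesssim|a(z)|\,s_z,\qquad|\gamma_n(z)-\gamma_n^z(z)|\lesssim s_z:=\lambda_z^{d/2}\min\big(1,|a(z)|(g_n+\lambda_z^{d/2})\big).
\]
Recall that $|a(z)|\le n^{-d/2}|\Phi_z|$ and $g_nn^{-d/2}\to0$. By independence and dominated convergence,
\begin{equation}\label{eq:lin}
\sum_z\EE|r_z|^2\to0,\qquad\sup_z\EE|\gamma_n(z)-\gamma^z_n(z)|^2\to0 .
\end{equation}

\emph{Step 2: transfer to Wiener space.} Let $X_z$ be $a(z)$ normalized to mean $0$ and variance $1$. The standard deviation of $a(z)$ is $n^{-d/2}(1+o(1))$, and the field $n^{d/2}X$ has the same limit as $\xi^n$. Let $P$ be the orthogonal projection onto multilinear polynomials in the $X_z$. It is the product of the commuting projections $P_z$ onto functions that are affine in $X_z$. So by \eqref{eq:lin},
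\[
\EE|F_n-PF_n|^2\le\sum_z\EE|(1-P_z)r_z|^2\to0 .
\]
Let $I$ be the isometry that replaces each $X_z$ in a multilinear polynomial by the normalized integral of $\xi$ over the cell of $z$. Put $G_n=IPF_n$. By \eqref{eq:lin}, its Malliavin derivative is
\[
\mathsf DG_n=IP\gamma_n+o(1)\qquad\text{in }L^2(\PP\otimes\mathrm dx).
\]

The fields $\gamma_n$ are tight in $L^2(\TT)$ by Lemma~\ref{lem:compact}, and have bounded fourth moments by Step 1. Let $\Pi$ denote averaging over the blocks of a partition of $\TT$ into equal cubes. It follows that $\limsup_n\EE\|(1-\Pi)\mathsf DG_n\|^2$ is small if the partition is fine. By the Gaussian Poincar\'e inequality this quantity bounds $\EE|G_n-\EE[G_n|\Pi\xi]|^2$. Also, the chaoses of $G_n$ of order above $k$ have total squared norm $\lesssim1/k$. So $G_n$ is precompact in $L^2(\PP)$. Along a subsequence $G_n\to G$, and $\mathsf DG_n\rightharpoonup\mathsf DG$.

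\emph{Step 3: identification.} Let $p$ be a polynomial in the block integrals of $\xi$. There are multilinear polynomials $p_n(X)$ with
\[
Ip_n\to p\ \text{ in }L^2,\qquad p_n(X)-p(\xi^n)\to0\ \text{ in probability}.
\]
Indeed, for a product of Hermite polynomials of the normalized block integrals, take the matching product of elementary symmetric polynomials of the normalized variables in the blocks. Both claims then follow from Newton's identities, because in each block the normalized power sum of order $2$ tends to $1$ and those of higher order tend to $0$.

Approximating $G$ by such $p$, we see that $\langle\varphi,R\psi\rangle=G(\xi)$. So $H$ is a function of $\xi$. Translation covariance follows, because the law of $(\xi,H)$ is translation invariant. Next,
\[
\EE[\langle\mathsf DG,\eta\rangle p]=\lim_n\EE[\langle\gamma_n,\eta\rangle p_n(X)]=\EE[\langle\varphi,R\eta R\psi\rangle p],
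\]
since $\langle\gamma_n,\eta\rangle$ is bounded and $p_n$ is bounded in $L^2$. Thus $\mathsf D_\eta R=R\eta R$. So $R_s=R(\xi+s\eta)$ satisfies $R_s=R_0+\int_0^sR_t\eta R_t\ud t$ weakly, almost surely for each $s$. As $\|R_s\|\le1$, Gronwall's lemma gives $R_s=(\mathrm i-H(\xi)-s\eta)^{-1}$.
\end{proof}

\subsection{Uniqueness of the limit}\label{sec:uniq}

Call $H$ \emph{admissible} if it satisfies (P) and the conclusions of Lemma~\ref{lem:meas}.

\begin{lemma}\label{lem:uniq}
Two admissible operators $H,H'$ built on the same white noise differ by a deterministic constant.
\end{lemma}

\begin{proof}
\emph{Step 1: elliptic estimates.} Let $\|h-1\|_\infty$ be small and $m\ge1$. Write the equation $-\dv(h^2\nabla v)+mhv=f$ as
\[
(m-\Delta)v=\dv((h^2-1)\nabla v)+m(1-h)v+f .
\]
We use the norm $\tn v=\|\nabla v\|_4+\sqrt m\|v\|_4$, which controls the $C^{1/4}$ norm. The Calder\'on--Zygmund and Sobolev estimates for $(m-\Delta)^{-1}$ and a contraction argument give
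\begin{equation}\label{eq:cz}
\tn v\lesssim m^{-1/8}\|f\|,\qquad\tn{v-v'}\lesssim m^{-1/8}\big(\|h-h'\|_\infty\|f\|+\|f-f'\|\big),
\end{equation}
where $v'$ solves the equation with $h',f'$.

This has two consequences. Suppose that $e-H=\mA(h,m)$, and that $\hat h=\hat m(\hat e-H)^{-1}1$ is uniformly close to $1$. By \eqref{eq:cz}, $\hat h/h\in W^{1,4}$, so multiplication by $\hat h/h$ is an isomorphism of $H^1$. The ground state identity then gives $\hat e-H=\mA(\hat h,\hat m)$. Secondly, by the Borel--Cantelli lemma the representation in (P) holds a.s.\ for all large dyadic $\lambda$. The functions $h$ for different $\lambda$ have continuous ratios and tend to $1$ uniformly. So they are continuous.

\emph{Step 2: improving the agreement.} For deterministic $e,e'$ and $m\in[\lambda,3\lambda]$ put
\[
h=m(e-H)^{-1}1,\qquad h'=m(e'-H')^{-1}1,\qquad\phi=\log(h/h').
\]
We claim that for each $k\ge1$ these constants can be chosen so that, with $\omega=C_k\lambda^{-k/9}$, the event
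\[
\Omega=\big\{e-H>0,\ e'-H'>0,\ \|h-1\|_\infty+\|h'-1\|_\infty\le C_k\lambda^{-1/8},\ \|\phi\|_\infty\le\omega\big\}
\]
has probability tending to $1$ as $\lambda\to\infty$ along dyadic values.

For $k=1$ take $(e,m)$ from (P) for $H$. Take $(e_1,m_1)$ and $h_1$ from (P) for $H'$ at level $\lambda/4$, and put $e'=e_1+m-m_1$. Then $h'=h_1-(m-m_1)(e'-H')^{-1}(h_1-1)$, which gives the claim.

Assume the claim for $k$. Let $\mathcal Q$ be the countable group of trigonometric polynomials with rational coefficients. Outside a $\mathcal Q$-invariant null set, the shift property holds for all $\eta\in\mathcal Q$. Suppose that $\xi$ and $\xi+\eta$ both lie in $\Omega$, and let a hat refer to $\xi+\eta$. Then $\hat h-h=(e-H)^{-1}(\eta\hat h)$. So $v=\hat h/h-1$ solves the equation of Step 1 with $f=\eta h\hat h$, and likewise for $v'=\hat h'/h'-1$. We have
\[
\hat\phi-\phi=\log(1+v)-\log(1+v'),\qquad\|v-v'\|_\infty\lesssim\omega .
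\]
Therefore \eqref{eq:cz} gives
\[
\|\hat\phi-\phi\|_{C^{1/4}}\lesssim\omega\lambda^{-1/8}\|\eta\| .
\]

Let $F$ be $\phi(0)$ or $(\phi(x)-\phi(y))/|x-y|^{1/4}$, and let $L\simeq\omega\lambda^{-1/8}$ be its Lipschitz constant along $\mathcal Q$ on $\Omega$. The function
\[
\tilde F(\xi)=\inf\{F(\xi+\eta)+L\|\eta\|:\ \eta\in\mathcal Q,\ \xi+\eta\in\Omega\}
\]
is measurable, a.s.\ finite by the zero-one law, equal to $F$ on $\Omega$, and $L$-Lipschitz along $\mathcal Q$. By Gaussian concentration \cite[Section~4.5]{Bog98}, $\|\tilde F-\EE\tilde F\|_{L^p(\PP)}\lesssim_pL$ for all $p$. For the increments we have $\EE[F;\Omega]=0$ by translation invariance, hence $|\EE\tilde F|\lesssim L$. Kolmogorov's criterion now provides a deterministic $q$ with
\[
\EE\big[\|\phi-q\|_\infty;\Omega\big]\lesssim\omega\lambda^{-1/8}.
\]
So $\|\phi-q\|_\infty\le\omega\lambda^{-1/9}$ with probability tending to $1$, and $|q|\lesssim\min(\omega,\lambda^{-1/8})$.

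Replace $e'$ by $e'-qm$. This adds to $h'$ the term $qm(e'-qm-H')^{-1}h'=q(1+O(\lambda^{-1/8}))$. The new $\phi$ is therefore $\phi-q+O(\omega\lambda^{-1/8})$, which proves the claim for $k+1$.

\emph{Step 3: conclusion.} Take $k=27$. By \eqref{eq:cz}, on $\Omega$,
\[
\|(e-H)^{-1}-(e'-H')^{-1}\|\lesssim\lambda^{-3}.
\]
The top eigenvalues $\Lambda,\Lambda'$ of $H,H'$ satisfy $e-\Lambda\simeq\lambda\simeq e'-\Lambda'$ on $\Omega$. Comparing the norms of the two resolvents gives $|(e'-e)-(\Lambda'-\Lambda)|\lesssim1/\lambda$. So the deterministic numbers $e'-e$ converge to a constant $c'$. Since $|e|\lesssim\lambda$, the resolvent identity shows that the resolvents at $\mathrm i$ of $H$ and of $H'-(e'-e)$ differ by $O(1/\lambda)$ on $\Omega$. Hence $H'=H+c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
We first check that $\mH_\TT$ is admissible. Measurability and both covariance properties are inherited from the approximations $\Delta+\xi_r-C_r$.

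For (P), let $\xi^n$ consist of the cell averages of $\xi$, and replace the potential $n^da^\circ$ by its convolution with the cell averages of $\rho_r$. The application of Proposition~\ref{prop:ind} in Step 1 of Proposition~\ref{prop:apriori} is not affected. The only change is that in \eqref{eq:lip} the weight $\gamma$ is convolved with a probability kernel, which does not increase its norm.

For fixed $r$ these lattice operators converge in probability to $\Delta+\xi_r$ as $n\to\infty$, in the norm resolvent sense, on $\TT$ and on cubes. So if $n=n(r)$ grows fast enough, then after subtracting $C_r$ they converge to $\mH_\TT$ and $\mH_D$ as $r\to0$. The proof of Lemma~\ref{lem:compact} applies to this sequence with $\ell=1/n$. Indeed, $|E_j-C_r|\lesssim m_j$ because the top eigenvalues are tight, and $\ell\|\nabla h_j\|\to0$ because the potentials are $o(n^2)$. Thus $\mH_\TT$ satisfies (P), and $e-\mH_D=\mA_D(h,m)$. In particular $\mH_D$ has the form announced in Section~\ref{sec:model}.

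Now let $H$ be any limit point of $H_n$. By Lemmas~\ref{lem:meas} and~\ref{lem:uniq}, $H=\mH_\TT+c'$. By Lemma~\ref{lem:compact} the Dirichlet restrictions converge to $\mH_D+c'$. The variable $\Lambda_n-c_n$ has median $0$, and $0$ is the only median of the top eigenvalue of $\mH_{D_1}$. So $c'=0$. As $M$ is arbitrary, the theorem follows.
\end{proof}

\section{The Rough Super-Brownian Motion}\label{sec:rsbm}

Let $\beta_n=N^{-1}(\xi^n-c_n)_+$. Since $c_n=o(N)$, the law of large numbers shows that, in probability, $\beta_n$ is bounded in $L^2(\TT)$ and converges weakly to $\nu$. We write $P_x$ and $E_x$ for the quenched law and expectation when one particle starts at $x$. For $0\le\varphi\le N$, the function
\[
w(t,x)=N\Big(1-E_x\prod_{y}\big(1-\varphi(y)/N\big)\Big),
\]
where $y$ runs over the positions of the particles at time $t$, solves
\begin{equation}\label{eq:kpp}
\partial_tw=(\Delta+\xi^n-c_n)w-\beta_nw^2,\qquad w(0)=\varphi .
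\end{equation}
This is the backward equation of the branching process.

\subsection{Localization}\label{sec:exit}

Condition \eqref{T} allows for extremely high peaks far from the origin. So we must show that not a single particle travels far. Let $w_L(t,x)$ be $N$ times the $P_x$-probability that some particle has left $D_L$ by time $t$. The quenched probability of this event for $\mu^n$ is at most $w_L(t,0)$.

\begin{lemma}\label{lem:exit}
For all $T,\delta>0$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\PP\big(\|w_L(T)\|_{L^2(D_1)}+w_L(T,0)>\delta\big)=0 .
\]
\end{lemma}

\begin{proof}
Take $L$ integer, $M=4L$, $\lambda=\sqrt L$ and $K=4d$. We work on $\Omega_\lambda\cap\{\xi^n=n^da\text{ on }\TT_n\}$, and $\mE$ denotes the form of $e_\lambda-H_n$. The function $w=w_L$ solves \eqref{eq:kpp} in $D_L$ with zero initial data, and equals $N$ outside $D_L$. We use an energy estimate of Keller--Osserman type. Put
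\[
\chi=\min(1,\operatorname{dist}(\cdot,D_L^c)),\qquad p=e^{-|\cdot|}\chi^3,\qquad\psi=(\chi+n^{-d/4})^{-1},\qquad f=pw .
\]
By \eqref{eq:gs},
\[
\tfrac12\partial_t\|f\|^2+\mE(f)+\langle\beta_n,p^2w^3\rangle=e_\lambda\|f\|^2+\sum_i\langle ww^{+i},(\nabla_ip)^2\rangle .
\]
Let $S=\{L-2\le|x|\le L+1\}$. The last sum is bounded by a multiple of $\|f\|^2+\langle1_Se^{-2|\cdot|}(\chi+1/n)^4,w^2\rangle$. Where $\chi\le n^{-d/4}$ we have $(\chi+1/n)^4w^2\lesssim1$, because $w\le N$. Elsewhere $(\chi+1/n)^4\lesssim\chi^6\psi^2$. So the sum is
\[
\lesssim\|f\|^2+\|\psi f\|^2+L^de^{-2L}.
\]

Choose $\beta_0>0$ with $\PP(\Phi>2\beta_0)>0$, and let $r=n^{-9/10}$. By Hoeffding's inequality, with probability tending to $1$ a fixed positive fraction of the sites in each cube of side $r$ has $\beta_n\ge\beta_0$. The Poincar\'e inequality and (R3) then give
\[
\|\psi f\|^2\lesssim\langle1_{\beta_n\ge\beta_0},\psi^2f^2\rangle+r^2\mE(\psi f)+r^2\ell^{-2}\|\psi f\|^2 .
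\]
For $v=f/h_\lambda$ we have $|\nabla_i(\psi v)|\le\|\psi\|_\infty|\nabla_iv|+\min(|v|,|v^{+i}|)|\nabla_i\psi|$. Moreover $\psi\le n^{d/4}$ and $|\nabla_i\psi|\lesssim n^{d/4}\min(\psi,\psi^{+i})$. So \eqref{eq:form} yields
\[
\mE(\psi f)\lesssim n^{d/2}\big(\mE(f)+\|\psi f\|^2\big).
\]
Since $r^2(n^{d/2}+\ell^{-2})\to0$, we obtain
\[
\|\psi f\|^2\lesssim\langle1_{\beta_n\ge\beta_0},\psi^2f^2\rangle+o(1)\mE(f).
\]
In $D_L\setminus S$ we have $\psi\le1$. On $S$, Young's inequality and $\psi\chi\le1$ give, for any $\vt>0$,
\[
1_{\beta_n\ge\beta_0}\psi^2p^2w^2\le\vt\beta_np^2w^3+C_\vt e^{-2|x|}.
\]
Altogether $\partial_t\|f\|^2\lesssim\lambda\|f\|^2+L^de^{-2L}$. Hence $\|w_L(T)\|_{L^2(D_1)}^2\lesssim L^de^{CT\sqrt L-2L}$, which proves the claim for the $L^2$ norm.

For a lattice point $y\in D_1$ we have $D_{L-1}+y\subset D_L$. By stationarity, $w_L(T,0)$ is therefore stochastically dominated by $w_{L-1}(T,-y)$. Averaging over $y$ gives the claim at the origin.
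\end{proof}

\subsection{Tightness}

We call a sequence of processes $C$-tight if it is tight in the Skorohod space and all its limits are continuous.

\begin{lemma}\label{lem:tight}
The sequence $\mu^n$ is $C$-tight in $\DD([0,\infty);\mM(\RR^d))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exit} it is enough to treat the BRWRE on a fixed torus, with potential $n^da$, up to a fixed time $T$. It then suffices to show that $\mu^n(\varphi)$ is $C$-tight for each smooth $\varphi$.

We condition on an environment in $\Omega_{\lambda_1}$, with $\lambda_1$ large, for which $\|\xi^n\|\lesssim N$. The other environments have small probability. By Lemma~\ref{lem:green}, $S_t=e^{tH_n}$ satisfies $\|S_t\|_{L^2\to L^\infty}\lesssim t^{-d/4}$ for $t\le T$. We stop all processes at the first time $\sigma_\Theta$ at which $\mu^n(1)$ exceeds a level $\Theta$, and remove the stopping in Step 3.

\emph{Step 1: martingales.} Let $f=f_n$ be uniformly bounded, with $\|H_nf\|\lesssim N$. The martingale
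\[
Z^f_t=\mu^n_t(f)-f(0)-\int_0^t\mu^n_s(H_nf)\ud s
\]
has jumps $O(1/N)$. Its predictable quadratic variation is $\int_0^t\mu^n_s(q)\ud s$, where
\[
q=N^{-1}\Big(n^2\sum_{y\sim\,\cdot}(f(y)-f)^2+|n^da-c_n|f^2\Big)=N^{-1}\big(H_n(f^2)-2fH_nf\big)+2\beta_nf^2 .
\]
Since $\int_0^\delta S_sH_n(f^2)\ud s\le S_\delta f^2$, we get
\[
\int_0^\delta S_sq\ud s\lesssim N^{-1}\delta^{-d/4}+\delta^{1-d/4}.
\]
By the strong Markov property, $\Theta+1$ times this bounds the expected increase of the quadratic variation in the time $\delta$ following any stopping time. By Aldous' criterion \cite{Ald78}, the stopped $Z^f$ is $C$-tight.

For $\lambda\ge\lambda_1$ let $\varphi_\lambda=m_\lambda(e_\lambda-H_n)^{-1}\varphi$. Both $\varphi_\lambda$ and $H_n\varphi_\lambda$ are bounded, so the stopped $\mu^n(\varphi_\lambda)$ is $C$-tight. For $\varphi=1$ this concerns $\mu^n(h_\lambda)$. By Lemma~\ref{lem:green} we have $|\varphi_\lambda-\varphi h_\lambda|\lesssim\lambda^{-1/2}$. With $f=h^\circ-h_0\ge0$, \eqref{eq:top} gives
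\begin{equation}\label{eq:approx}
|\varphi-\varphi_\lambda|\lesssim f+\lambda^{-1/8}+o(1).
\end{equation}

\emph{Step 2: the mass near the traps.} We show that $\sup_t\mu^n_t(f)\to0$ in probability, up to time $T\wedge\sigma_\Theta$. By \eqref{eq:top},
\[
H_nh_0=e_0h_0-m_0=-m_0(f+o(1)),\qquad H_nf=e_0f-n^d\kappa h^\circ\le e_0f .
\]
As $m_0\lesssim N$, Step 1 applies to $h_0$ and to $f$. Let $t'=(t-1/m_0)_+$. The first identity gives
\[
m_0\int_{t'}^t\mu^n_s(f)\ud s\le|\mu^n_t(h_0)-\mu^n_{t'}(h_0)|+|Z^{h_0}_t-Z^{h_0}_{t'}|+o(1).
\]
Replacing $h_0$ by $h_\lambda$ in the first term on the right costs $O(\Theta\lambda^{-1/8})+o(1)$. The processes $\mu^n(h_\lambda)$ and $Z^{h_0}$ are $C$-tight, and $\lambda$ is arbitrary. So the left side tends to $0$ in probability, uniformly in $t$.

The second relation gives, for $s\in[t',t]$,
\[
\mu^n_t(f)\le\mu^n_s(f)+2m_0\int_{t'}^t\mu^n_{s'}(f)\ud s'+|Z^f_t-Z^f_s| .
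\]
For $t\ge1/m_0$ we average over $s$. For $t<1/m_0$ we take $s=0$, and note that $f(0)\to0$ in probability, by \eqref{eq:top} and stationarity. This proves the claim.

\emph{Step 3: conclusion.} By \eqref{eq:approx} and Step 2, the stopped $\mu^n(\varphi)$ is $C$-tight. Now take $\varphi=1$ and fix a large $\lambda$. Up to an event of vanishing probability, $\sigma_\Theta\le T$ implies $\sup_{t\le T}\mu^n_t(h_\lambda)\ge\Theta/2$. Since $H_nh_\lambda\le e_\lambda h_\lambda$, the process $e^{-e_\lambda t}\mu^n_t(h_\lambda)$ is a nonnegative supermartingale. So $\limsup_n\PP(\sigma_\Theta\le T)\lesssim1/\Theta$ on the environments considered.
\end{proof}

\subsection{Identification of the limit}\label{sec:fdd}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii), and existence]
Fix times $t_i$ and functions $\varphi=(\varphi_i)$ as in Definition~\ref{def:rsbm}. Let
\[
u_n(x)=N\big(1-E_xe^{-\sum_i\mu^n_{t_i}(\varphi_i)}\big),
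\]
where the exponential is $0$ in case of explosion. The quenched Laplace functional of $\mu^n$ is $(1-u_n(0)/N)^N$. Let $u_n^D$ be defined in the same way for the process whose particles are killed on leaving $D$.

\emph{Step 1: the killed process.} Let $V^n_t$ be the solution map of \eqref{eq:kpp} in $D$ with zero boundary values, and let $S^n_t$ be the corresponding linear semigroup. Then
\[
0\le V^n_t\psi\le S^n_t\psi,\qquad|V^n_t\psi-V^n_t\psi'|\le S^n_t|\psi-\psi'| .
\]
By Theorem~\ref{thm:ham}, Lemma~\ref{lem:compact} and Skorohod's theorem, we may assume along a subsequence that the following holds almost surely. The environment lies in $\Omega_\lambda$ for some $\lambda$ and all large $n$. Moreover $h_\lambda\to h\ge1/2$ in $L^2$, $\beta_n\rightharpoonup\nu$, and $S^n_t\to e^{t\mH_D}$ in norm for $t>0$.

We claim that $V^n_t\psi_n\to U^D_t\psi$ in $L^2$ whenever $0\le\psi_n\le C$ and $\psi_n\to\psi$ in $L^2$. We may replace $\psi_n$ by $\min(\psi_n,2Ch_\lambda)$, which has the same limit. Since $H_nh_\lambda\le e_\lambda h_\lambda$, the functions $w_n(t)=V^n_t\psi_n$ are then uniformly bounded on bounded time intervals. They satisfy
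\[
w_n(t)=S^n_t\psi_n-\int_0^tS^n_{t-s}(\beta_nw_n(s)^2)\ud s .
\]
The sources $\beta_nw_n^2$ are bounded in $L^2$, and $e^{t\mH_D}$ is compact. So along a subsequence $w_n(t)\to w(t)$ in $L^2$ for every $t$. Then $\beta_nw_n^2\rightharpoonup\nu w^2$, and $w$ is the bounded mild solution. This proves the claim.

By the Markov property, $u^D_n$ is obtained by composing the maps $V^n_{t_i-t_{i-1}}$ with the maps
\[
w\mapsto N\big(1-(1-w/N)e^{-\varphi_i/N}\big)=w+\varphi_i+O(1/N).
\]
Here $w$ is bounded, because $\|S^n_t\|_{L^2\to L^\infty}\lesssim t^{-d/4}$. Hence $u^D_n\to u^D$ in $L^2(D)$, in law and jointly with $\xi^n$.

\emph{Step 2: the value at the origin.} We have $0\le u_n-u_n^{D_L}\le w_L(t_k)$. By Lemma~\ref{lem:exit}, $u=\lim_Lu^{D_L}$ is finite almost everywhere in $D_1$. Moreover $u_n\to u$ in law for the topology of convergence in measure on $D_1$, jointly with $\xi^n$.

Let $Y$ be uniform on $D_r$ and independent of everything else, and let $Y_n$ be the lattice point of its cell. Then $(\xi^n(\cdot+Y_n),u_n(Y_n))$ converges in law to $(\xi(\cdot+Y),u(Y))$. By stationarity these pairs have the laws of
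\[
\big(\xi^n,u_n(0;\varphi(\cdot+Y_n))\big)\qquad\text{and}\qquad\big(\xi,u(0;\varphi(\cdot+Y))\big).
\]
For the second pair we used that the increasing limit defining $u$ does not depend on the center of the cubes.

Given $\vt>1$, we have $\vt^{-1}\varphi_i\le\varphi_i(\cdot+y)\le\vt\varphi_i$ for all small $y$. Both $u_n$ and $u$ are increasing in $\varphi$, and they grow by a factor at most $\vt$ when $\varphi$ is multiplied by $\vt$. For $u_n$ this is concavity, and for $u$ it is the comparison principle. Letting $r\to0$, we conclude that $u(0)<\infty$ a.s.\ and that $(\xi^n,u_n(0))\to(\xi,u(0))$ in law. The same argument applies jointly to finitely many choices of $(t_i,\varphi_i)$.

\emph{Step 3: conclusion.} By Lemma~\ref{lem:tight} the quenched laws of $\mu^n$ are tight as random probability measures, and their limit points are carried by continuous paths starting from $\delta_0$. By Step 2, each limit point has the Laplace functionals of Definition~\ref{def:rsbm}. This proves the convergence of the quenched laws, and hence (ii).

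It also proves that the rSBM exists. Indeed, $\nu\in(0,1/2]$ for every $\Phi$, and each such value is attained by a two-valued $\Phi$, which satisfies \eqref{T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supp}]
Approximate $\mu$ with a two-valued $\Phi$. The set of paths that give no mass to the complement of $\overline{D_L}$ at times $t<T+1$ is closed in the Skorohod space. Its probability under the law of $\mu$ therefore tends to $1$ as $L\to\infty$, by Lemma~\ref{lem:exit}.
\end{proof}

\section{Necessity of the Tail Condition}\label{sec:nec}

The idea is that the limit depends on $\xi$, so the particles must visit a positive fraction of all sites. If \eqref{T} fails, they then find a site at which they multiply without bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (ii)$\Rightarrow$(i)]
Let $d\in\{2,3\}$. Assume that (ii) holds for some constants $c_n$, and that \eqref{T} fails. Replacing $n$ by a small multiple of $n$, we find for \emph{every} $B>0$ a number $p>0$ and a subsequence along which
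\begin{equation}\label{eq:peaks}
\PP(\xi^n(0)>Bn^d/g_n)\ge pn^{-d}.
\end{equation}

\emph{Step 1: $c_n\le n^{7/4}$ for large $n$.} Suppose not. Consider the ball of radius $n^{0.14}$ lattice steps around the origin. By Chebyshev's inequality, with probability tending to $1$ we have $|\Phi_x|\le n^{0.22}$ on this ball, and so $\xi^n\le c_n/2$ there. Inside the ball there are then no births, and the death rate is at least $n^{7/4}/2$. In time $n^{-1.74}$ a particle makes about $n^{0.26}$ steps. So with probability tending to $1$ all $N$ particles are dead by then, without having left the ball. This contradicts the continuity of $\mu$ at time $0$.

\emph{Step 2: the limit is correlated with $\xi$.} Since $\mu_t(1)\to1$ as $t\to0$, there are $t>0$ and $D=D_L$ such that $U^D_t1(0)>0$ with positive probability. Let $\varphi\in C_c^\infty$ with $\varphi\ge1_D$, and let $u(\xi)=\lim_LU^{D_L}_t1(0)$. By comparison, $s\mapsto u(\xi+s\varphi)$ is nondecreasing.

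Let $C$ be a bound for $U^D_r1$, $r\le t$. For $s\ge2\nu C$, the function
\[
r\mapsto\min\big(e^{sr/2},s/(2\nu C)\big)\,U^D_r1
\]
is a subsolution of the equation with $\mH_D+s$ in place of $\mH_D$. Hence $u(\xi+s\varphi)\to\infty$ as $s\to\infty$, with positive probability. Condition on the part of $\xi$ orthogonal to $\varphi$. Then $e^{-u}$ is a nonincreasing function of the Gaussian variable $\xi(\varphi)$, and it is not constant with positive probability. So $\EE[e^{-u}\xi(\varphi)]<0$. With $F_n=e^{-\mu^n_t(1)}$, (ii) and uniform integrability give
\begin{equation}\label{eq:cov}
\lim_n\EE[F_n\langle\xi^n,\varphi\rangle]<0 .
\end{equation}

\emph{Step 3: the range has positive density.} Let $\mV$ be the set of sites visited by time $t$. The process does not depend on $\Phi_z$ until it first visits $z$. In particular $\{z\in\mV\}$ is independent of $\Phi_z$, and $\EE[F_n\Phi_z1_{z\notin\mV}]=0$. For the same reason $\EE[\Phi_y\Phi_z1_{y,z\in\mV}]=0$ for $y\ne z$, as one sees by distinguishing which of the two sites is visited last. Therefore
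\[
|\EE[F_n\langle\xi^n,\varphi\rangle]|^2\le\EE\Big|n^{-d/2}\sum_{z\in\mV}\Phi_z\varphi(z)\Big|^2=n^{-d}\sum_z\varphi(z)^2\,\PP(z\in\mV).
\]
By \eqref{eq:cov}, $\EE|\mV\cap\operatorname{supp}\varphi|\gtrsim n^d$.

\emph{Step 4: a peak is visited.} Call $z$ \emph{calm} if $|\xi^n|\le n^{7/4}$ at all other sites within $n^{0.1}$ lattice steps of $z$. By Chebyshev's inequality this has probability $1-o(1)$. Along the subsequence in \eqref{eq:peaks}, mark the sites with $\xi^n(z)>Bn^d/g_n$ independently, in such a way that each site is marked with total probability $pn^{-d}$.

Let $W$ be the number of calm marked sites in $\mV\cap\operatorname{supp}\varphi$. Whether $z$ is calm and visited is independent of its mark. So $\EE W\gtrsim1$ by Step 3, while $\EE W^2\lesssim1$. Hence $\PP(W\ge1)\gtrsim1$.

\emph{Step 5: blow-up at a peak.} Consider a particle at a calm marked site $z$ during a period of length $s=n^{-15/8}$. It makes about $n^{1/8}$ steps. With probability $1-o(1)$ it stays within $n^{0.1}$ steps of $z$ and does not die, because by Step 1 the death rates there are at most $2n^{7/4}$.

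With probability at least $1/2$ it spends a time $\gtrsim g_nn^{-d}$ at $z$. In $d=3$ the first holding time suffices. In $d=2$ we use that an excursion is longer than $n^{1/10}$ steps with probability $O(1/\log n)$, so that there are $\gtrsim\log n$ returns. The birth rate at $z$ is at least $Bn^d/(2g_n)$. So if $B$ is large, then with probability at least $1/3$ the particle survives the period and has four children at $z$ during it.

The same applies independently to each child. The particles that succeed thus contain a Galton--Watson tree with mean offspring $4/3$. With probability bounded below, its $n$-th generation has at least $1.1^n$ members. These are all born within time $ns=o(1)$, and each lives for time at least $s$. So at some moment at least $1.1^n/(n+1)$ of them are alive together.

We apply this at the first visit to a calm marked site, using the strong Markov property. By Step 4, $\sup_{r\le t+1}\mu^n_r(1)$ is not tight. This contradicts (ii).
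\end{proof}

\appendix
\section{A Concentration Estimate for the Random Noise}\label{app}

We use Freedman's inequality \cite[Theorem~1.6]{Fre75} in the following form. Let $S$ be a sum of martingale differences, each bounded by $t/k$, whose conditional variances add up to at most $\sigma^2$. Then
\begin{equation}\label{eq:freedman}
\PP(S\ge t)\le(ek\sigma^2/t^2)^k .
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\tau(z)$, $z\in\TT_n$, be i.i.d., with $|\tau|\le b$ and $\EE\tau^2\lesssim n^{-d}$, and let $1\le m\le n^2$. Let $\Omega$ be a nonempty translation invariant event. Let $f(x;\tau)$ be a bounded, translation covariant field on $\Omega$ such that
\[
|f(x;\tau)-f(x;\hat\tau)|\le\sum_z\gamma(x-z)|\tau(z)-\hat\tau(z)|\qquad\text{for }\tau,\hat\tau\in\Omega,
\]
where $\gamma\ge0$ and $\|\gamma\|\lesssim m^{d/4-1}$. Then there is a deterministic $q$ such that for every $K$
\[
\PP\Big(\Omega\cap\big\{\loc{f-q}_{m^{-1/2}}>C_K(bm^{d/2-1}+m^{-1/8})\big\}\Big)\lesssim_KM^dm^{-K}.
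\]
If $\Omega$ is the whole space, then $q=\EE f(0)$.
\end{lemma}

\begin{proof}
We extend $f$ to all environments by McShane's formula
\[
f(x;\tau)=\inf_{\hat\tau\in\Omega}\Big(f(x;\hat\tau)+\sum_z\gamma(x-z)|\tau(z)-\hat\tau(z)|\Big).
\]
The extension is translation covariant and satisfies the same Lipschitz bound. So $q=\EE f(x)$ does not depend on $x$.

Suppose that a function $F$ satisfies $|F(\tau)-F(\hat\tau)|\le\sum_zw_z|\tau(z)-\hat\tau(z)|$. Reveal the sites one at a time. The martingale difference at $z$ is bounded by $2bw_z$, and its conditional variance by $w_z^2\EE\tau^2$. Taking $F=f(x)$ we get $\operatorname{Var}f(x)\lesssim\|\gamma\|^2\lesssim m^{-1/2}$.

Next let $Q$ be a lattice ball of radius $m^{-1/2}$ and $F_Q=(\operatorname{avg}_Q|f-q|^2)^{1/2}$. Then $\EE F_Q\lesssim m^{-1/4}$. By Minkowski's inequality, $F_Q$ has the weights $w_z=(\operatorname{avg}_{x\in Q}\gamma(x-z)^2)^{1/2}$. They satisfy
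\[
n^{-d}\sum_zw_z^2=\|\gamma\|^2\lesssim m^{-1/2},\qquad\max_zw_z\lesssim m^{d/4}\|\gamma\|\lesssim m^{d/2-1}.
\]
Apply \eqref{eq:freedman} with $k=4K+6$ and $t=C_K(bm^{d/2-1}+m^{-1/8})$. This gives
\[
\PP(F_Q-\EE F_Q\ge t)\lesssim_Km^{-k/4}=m^{-K-3/2}.
\]
The torus is covered by $O(M^dm^{3/2})$ such balls, in such a way that any ball of the same radius meets only a bounded number of them. A union bound concludes the proof.
\end{proof}

\end{document}
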